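# Improving Robust Decisions with Data Beyond One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maxmin decision-maker uses data to revise a set of data-generating processes. Cheng (2026) showed that a refinement which retains the truth improves true expected payoffs when all acts are non-negative affine transformations of one act. This paper characterizes the improving revisions when acts are ordered by an arbitrary convex cone. It then allows the revised preference to be any complete and transitive relation. For problems with increasing payoffs and increasing differences, there are only two possibilities when the truth is not identified. Either every preference that never does harm chooses as if there were no data, or a single Choquet criterion is best among such preferences in every problem and under every possible truth. Single-crossing problems on a finite state space are also classified.

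## 1 Introduction

A decision-maker (DM) who knows only a set of possible data-generating processes (DGPs) may choose the act with the best worst-case expected payoff (Gilboa and Schmeidler, 1989). Data allow the DM to discard some of these DGPs. Cheng (2026) asks whether the resulting decision earns more, under the true DGP, than the benchmark decision taken without data. Cheng's main result (Theorem 2 there) concerns problems in which every act has the form $\lambda g+c$, with $\lambda\ge0$ and a common act $g$. In these problems, a revision provides such an *objective improvement* exactly when it shrinks the set and accommodates the truth.

These problems are one-dimensional. They exclude inventory choice, monopoly pricing, and most other problems that economists call monotone. Cheng's Corollary 1 covers increasing payoffs with increasing differences, but only if all possible DGPs are totally ordered by stochastic dominance. At the other extreme, Cheng's Theorem 4 and Corollary 3 show that no revised set improves all decisions under two different truths.

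This paper determines what can be achieved between these extremes, for arbitrary initial sets. The following example shows why a new condition is needed.

**Example (Introductory Example).** A retailer faces demand $s\in\{0,1,2\}$ at price one. Stocking one unit pays $\min\{s,1\}$. Stocking two pays $s-k$, where $k$ is the cost of the second unit. Initially the retailer knows only that each demand level has probability at least $0.1$. The worst case is $(0.8,0.1,0.1)$, so the benchmark stocks the second unit when $k<0.1$.

Suppose the data correctly reveal that the truth is either $P=(0.4,0.1,0.5)$ or $Q=(0.1,0.7,0.2)$. The two worst-case payoffs become $0.6$ and $1.1-k$, so the retailer now stocks the second unit when $k<0.5$. Under $Q$, that unit sells with probability $0.2$. Correct learning therefore causes a loss whenever $0.2<k<0.5$.

Now let the retailer also retain $R=(0.4,0.4,0.2)$, although the data have ruled it out. The threshold becomes $k<0.2$. This never hurts, and it helps under both $P$ and $Q$ when $0.1<k<0.2$.

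In the example, $R$ is the greatest lower bound of $P$ and $Q$ in first-order stochastic dominance. The results show that this order structure is both necessary and optimal.

Theorem 1 characterizes objective improvement for problems ordered by any convex cone of acts. Cheng's main theorem is the case of a ray. Theorem 2 shows that Cheng's equivalence holds in the much larger class of comonotone problems when both sets are cores of convex capacities. Neither the family of revised sets nor the class of problems can be enlarged.

The remaining results allow the DM to adopt any complete and transitive preference after seeing the data. Call it *safe* if it never lowers payoffs under any possible truth. Suppose there are at least two possible truths. Theorem 3 shows that if even one of them fails to dominate the initial worst cases, then no safe preference can use the data, except to break ties. Otherwise, by Theorem 4, the greatest lower bound of the possible truths yields the best safe preference whenever that bound exists. For increasing differences in a real statistic it always exists, and it is a Choquet integral (Corollary 1). Theorem 5 gives the corresponding classification for single-crossing problems.

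**Outline.** Section 2 sets up the model. Section 3 characterizes objective improvements, and Section 4 finds the best revision rules. Section 5 gives a finite-sample application. Section 6 discusses earlier work. The Appendix contains the proofs.

## 2 The Decision Environment

Fix the sample. Let $\Omega$ be the measurable space of future states, and identify each DGP with its law on $\Omega$. In Cheng's model, $\Omega$ consists of sequences of outcomes and the laws are product measures. Neither restriction is needed here. If payoffs depend only on the next outcome, $\Omega$ can be taken to be the finite outcome set.

An *act* is a bounded measurable function $f:\Omega\to\mathbb R$, and real numbers denote constant acts. Write $Pf=\int f\,dP$ and $\operatorname{osc}(f)=\sup f-\inf f$. For an *initial set* $\mathcal P$ and a nonempty *revised set* $\mathcal Q\subseteq\mathcal P$, define the lower expectations
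$$I(f)=\inf_{P\in\mathcal P}Pf,\qquad J(f)=\inf_{P\in\mathcal Q}Pf .$$
Both are superadditive, positively homogeneous and continuous in the supremum norm. Adding a constant to $f$ adds that constant to both.

The revised set *accommodates* $P$ if $J(f)\le Pf$ for all $f$. It *refines* $\mathcal P$ if $J\ne I$. By the separation theorem, these definitions agree with Cheng's, which use closed convex hulls.

A *decision problem* $D$ is a nonempty set of acts. The *benchmark decision* $c(D)$ maximizes $I$ on $D$. A *revised preference* $\succsim$ is a complete and transitive relation on the acts under consideration. It may depend on the data but not on $D$. A revised set is identified with the preference represented by $J$. The *data-revised decision* $c'(D)$ is a $\succsim$-maximal act of $D$.

**Assumption 1.** Among the $\succsim$-maximal acts, $c'(D)$ has the highest value of $I$. If $c(D)$ is $\succsim$-maximal, then $c'(D)=c(D)$.

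The second clause is Cheng's tie-breaking rule, and it is all that Theorems 1 and 2 need. Statements about infinite problems apply whenever the decisions involved exist. All counterexamples use problems with two acts.

Finally, fix a nonempty set $\mathcal T\subseteq\mathcal P$ of *candidates*. These are the laws under which improvement is required, such as an identified set or a confidence region.

**Definition 1.** A revised preference is **safe** in a class $\mathcal C$ of decision problems if
$$Pc'(D)\ge Pc(D)\qquad\text{for all }D\in\mathcal C,\ P\in\mathcal T.$$
It provides **objective improvement** in $\mathcal C$ if, in addition, for each candidate the inequality is strict for some $D\in\mathcal C$.

With a single candidate, this is Cheng's definition.

## 3 Objective Improvements

### 3.1 Cone-Monotone Decision Problems

Throughout, a *cone* $K$ is a set of acts that contains the constants and is closed under addition and non-negative scaling. The candidates *differ on $K$* if $Pk\neq Qk$ for some $P,Q\in\mathcal T$ and $k\in K$.

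**Definition 2.** A problem $D$ is **$K$-monotone** if $D\subseteq K$ and $f-g\in K\cup(-K)$ for all $f,g\in D$. Let $\mathcal D_K$ denote the class of such problems.

Cheng's monotone problems come from the *rays* $\{\lambda g+c:\lambda\ge0,\ c\in\mathbb R\}$. The cone of nondecreasing acts gives the problems with increasing payoffs and increasing differences. Concave acts and supermodular acts form other cones. The cone of all acts gives all decision problems.

**Definition 3.** A revised set is a **$K$-ordered refinement** if $J\ne I$ on $K$ and
$$I(f+h)-I(f)\ \le\ J(f+h)-J(f)\ \le\ Ph\qquad\text{for all }f,h\in K,\ P\in\mathcal T. \tag{1}$$

At $f=0$, condition (1) reads $I(h)\le J(h)\le Ph$, which is accommodation of the truth on $K$. In general, (1) imposes the same inequalities on the perceived gain from moving to a higher act.

**Theorem 1.** *Let $K$ be any cone.*

*(i) A revised set is safe in $\mathcal D_K$ if and only if, for all $f,h\in K$ and $P\in\mathcal T$, the number $J(f+h)-J(f)$ lies weakly between $I(f+h)-I(f)$ and $Ph$, in either order. It provides objective improvement if and only if, in addition, $J\ne I$ on $K$.*

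*(ii) Suppose the candidates differ on $K$, or $I$ is additive on $K$. Then a revised set provides objective improvement in $\mathcal D_K$ if and only if it is a $K$-ordered refinement.*

On a ray, $I$ and $J$ are additive, so (1) reduces to accommodation. This recovers Cheng's Theorem 2. They are also additive on nondecreasing acts when $\mathcal P$ is totally ordered by stochastic dominance, which recovers Cheng's Corollary 1.

Part (i) is elementary. The substance of part (ii) is that a second candidate forces all the inequalities to point the same way. This can fail with one candidate $P$: if $\mathcal P$ is convex, the set $\alpha P+(1-\alpha)\mathcal P$ from Cheng's Theorem 4 is safe for every cone.

### 3.2 Comonotone Decision Problems

Cheng's class does not fix an order on the states in advance. The following extension keeps that feature.

For a measurable statistic $w:\Omega\to\mathbb R$, let $K_w$ be the cone of bounded nondecreasing functions of $w$. A problem is **comonotone** if it is $K_w$-monotone for some $w$. Let $\mathcal D_{co}$ denote this class. It contains Cheng's class.

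Call a set of laws a **Choquet set** if its lower expectation is additive on every $K_w$. By Schmeidler (1986), this means that the lower expectation is the Choquet integral of a convex capacity. On a finite $\Omega$, it means that the closed convex hull of the set is the core of a convex capacity. Standard examples are the set of all laws, contamination neighborhoods, total variation balls, and sets defined by an interval for each outcome's probability.

**Theorem 2.**

*(i) If $\mathcal P$ and $\mathcal Q$ are Choquet sets, then $\mathcal Q$ provides objective improvement in $\mathcal D_{co}$ if and only if it refines $\mathcal P$ and accommodates every candidate.*

*(ii) If $\mathcal P$ is a Choquet set and $\mathcal Q$ is not, then the revision strictly lowers the payoff in some comonotone problem under some $P\in\mathcal Q$.*

*(iii) Let $\Omega$ be finite, and suppose $\{f,g\}$ is not comonotone. Then there are Choquet sets $\mathcal Q\subseteq\mathcal P$, a law $P\in\mathcal Q$ and a constant $t$ such that the revision strictly lowers the payoff in $\{f,g-t\}$ under $P$.*

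Part (i) is consistent with Cheng's negative Theorem 3, whose counterexamples may use sets of any shape.

### 3.3 Impossibility for All Revised Preferences

The outer inequality in (1) does not involve the revised set. It turns out to restrict every way of using the data.

**Definition 4.** A law $P$ lies **above the frontier** for $K$ if
$$I(f+h)-I(f)\le Ph\qquad\text{for all }f,h\in K. \tag{2}$$
The candidates lie **strictly** above it if, for some $\sigma\in(0,1]$, they all satisfy (2) with $Ph-\sigma\operatorname{osc}(h)$ on the right.

If $I$ is additive on $K$, every $P\in\mathcal P$ satisfies (2).

To interpret the condition, suppose $\Omega$ is finite, $\mathcal P$ is compact and $K$ has nonempty interior. Let the *frontier* $\mathcal M$ consist of the laws in $\operatorname{co}\mathcal P$ that minimize the expectation of some interior act of $K$. If $R$ minimizes the expectation of the interior act $f$, then for $h\in K$ and small $\epsilon>0$,
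$$I(f+h)-I(f)\le Rh\le \frac{I(f)-I(f-\epsilon h)}{\epsilon}.$$
Since $I$ is continuous, (2) is therefore equivalent to
$$Rh\le Ph\qquad\text{for all }R\in\mathcal M,\ h\in K. \tag{3}$$
In words, $P$ stochastically dominates each of these worst cases.

A revised preference is **inert** in a class if its decision maximizes $I$ in every problem of that class.

**Theorem 3.** *Suppose the candidates differ on $K$.*

*(i) If some candidate does not lie above the frontier, then every revised preference that is safe in $\mathcal D_K$ is inert in $\mathcal D_K$.*

*(ii) Consider the larger class obtained by dropping the requirement $D\subseteq K$ from Definition 2. For every initial set, every revised preference that is safe in this class is inert in it.*

No continuity, monotonicity or ambiguity aversion is required of the revised preference. Taking $K$ to be all acts extends Cheng's impossibility from revised sets to arbitrary preferences. Part (ii) shows that restricting payoff differences alone never suffices, even when they are restricted to a single ray.

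The proof of (i) finds two acts that the benchmark regards as tied and that two candidates rank in opposite ways. Appealing to the two candidates in turn forces the revised preference to accept the benchmark's valuation at larger and larger stakes. Transitivity then spreads this agreement to every problem.

The frontier condition is close to sufficient. Suppose it holds strictly, $\mathcal P$ is convex, and $K$ contains a nonconstant act. Then $(1-\sigma)\mathcal P+\sigma P$ is a $K$-ordered refinement for any candidate $P$. Indeed, it raises the increment $I(f+h)-I(f)$ by an amount between $\sigma^2\operatorname{osc}(h)$ and $\sigma\operatorname{osc}(h)$.

## 4 Best Revision Rules

When improvement is possible, the next question is how much can be had.

**Definition 5.** A safe revised preference is **best** in $\mathcal C$ if, in every $D\in\mathcal C$ and under every candidate, its decision pays at least as much as that of every other preference that is safe in $\mathcal C$.

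The preference *induced* by a function $U$ ranks acts by $U$. It breaks ties in favor of an act that is weakly better under all candidates and strictly better under one. For example, one can well-order $\mathcal T$ and compare expected payoffs lexicographically.

Let $\mathcal L$ be the set of linear functionals $R$ on $K-K$ such that
$$I(h)\le Rh\le Ph\qquad\text{for all }h\in K,\ P\in\mathcal T.$$
An element $R$ is *greatest* if $Rh\ge R'h$ for all $R'\in\mathcal L$ and $h\in K$.

**Theorem 4.** *Suppose every candidate lies above the frontier for $K$. Then $\mathcal L$ is nonempty, and the following hold.*

*(i) If $\mathcal L$ has a greatest element, that element induces a best preference in $\mathcal D_K$.*

*(ii) Suppose either that $I$ is additive on $K$, or that $\Omega$ is finite and the candidates lie strictly above the frontier. Then a best preference exists only if $\mathcal L$ has a greatest element.*

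For the cones $K_w$, the greatest element exists and is given by one formula. Define the lower envelope $\nu(A)=\inf_{P\in\mathcal T}P(A)$ and its Choquet integral
$$U_\nu(f)=a+\int_a^\infty \nu(f>t)\,dt,\qquad\text{for any } a\le\inf f.$$

**Corollary 1.** *If every candidate lies above the frontier for $K_w$, then $U_\nu$ induces a best preference in $\mathcal D_{K_w}$. If $\mathcal P$ is a Choquet set, then $U_\nu$ induces a best preference in $\mathcal D_{co}$ for every set of candidates.*

*In a comonotone problem with payoffs in $[0,1]$, its decision falls short of the optimum under a candidate $P$ by at most $\sup_{Q\in\mathcal T}\sup_A|P(A)-Q(A)|$.*

Together with Theorem 3, this settles increasing differences for every initial set. If the candidates differ on $K_w$, either every safe preference is inert or $U_\nu$ is best. In the introductory example, $U_\nu$ equals expectation under $R$ on nondecreasing acts.

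**Example (No best preference).** Let $\Omega=\{0,1\}^2$, let $K$ be the coordinatewise nondecreasing acts, and let $\mathcal P$ be all product laws. Then $I(f)=f(0,0)$ on $K$, so $I$ is additive there. Let the candidates have success probabilities $(\frac13,\frac23)$ and $(\frac23,\frac13)$.

The set $\mathcal L$ contains the uniform law on $\{00,01,10\}$ and the i.i.d. law with success probability $\frac13$. Let $A$ and $B$ be the two success events. A greatest element would satisfy
$$\tfrac23\ge R(A)+R(B)=R(A\cup B)+R(A\cap B)\ge\tfrac23+\tfrac19 .$$
This is impossible, so no best preference exists.

For a general cone, I leave open whether a best preference exists when $\mathcal L$ has no greatest element and neither hypothesis of Theorem 4(ii) holds. Theorem 1 still identifies all safe revised sets in that case.

### 4.1 Single-Crossing Decision Problems

Single crossing (Karlin and Rubin, 1956; Milgrom and Shannon, 1994) is weaker than increasing differences, and it is not described by a convex cone. It covers, for example, a monopolist choosing among prices above cost.

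Let $\Omega=\{1,\dots,n\}$, and let $K$ be the nondecreasing acts. Let $H$ be the set of acts $h$ for which there are no $s<s'$ with $h(s)>0>h(s')$. The class $\mathcal D_{sc}$ consists of the problems $D\subseteq K$ with $f-g\in H\cup(-H)$ for all $f,g\in D$. It contains $\mathcal D_K$.

Write $R\le_{lr}P$ if $P(s)/R(s)$ is nondecreasing in $s$. As in Cheng (2026), assume here that $\mathcal P$ is compact and that its elements have full support.

**Theorem 5.** *Suppose there are at least two candidates.*

*(i) If $R\le_{lr}P$ for all $R\in\mathcal M$ and $P\in\mathcal T$, then a best preference in $\mathcal D_{sc}$ is induced by the law $R^*$ defined by*
$$\frac{R^*(s+1)}{R^*(s)}=\inf_{P\in\mathcal T}\frac{P(s+1)}{P(s)},\qquad s<n.$$

*(ii) If $\mathcal M=\{R_0\}$ and $\mathcal T$ lies on a half-line starting at $R_0$, then a best preference in $\mathcal D_{sc}$ is induced by the point of the closure of $\mathcal T$ nearest to $R_0$.*

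*(iii) In every other case, every preference that is safe in $\mathcal D_{sc}$ is inert in it.*

## 5 Application with a Parametric Model

Consider the multinomial version of Cheng's Bernoulli model with nuisance parameters. Outcomes lie in a finite set $S$ and are independent, with marginals
$$P_i=(1-\delta)\theta+\delta\psi_i .$$
The number $\delta\in[0,1)$ is known, and $\theta,\psi_1,\psi_2,\ldots$ are arbitrary laws on $S$.

Fix $\alpha\in(0,1)$, and let $\Phi_m$ be the empirical distribution of the first $m$ outcomes. Let $\mathcal Q_N$ consist of the DGPs generated by some $\theta$ that satisfies
$$(1-\delta)\theta(s)\le \Phi_m(s)+\sqrt{\frac{\log\big(|S|\,m(m+1)/\alpha\big)}{2m}}\qquad\text{for all }s\in S,\ 1\le m\le N. \tag{4}$$
Thus $\mathcal Q_0$ is the initial set. Given a linear order on $S$, let $K^\uparrow$ be the cone of acts that depend on finitely many future outcomes and are nondecreasing in each.

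**Proposition 1.** *Under every DGP in the model, the following holds with probability at least $1-\alpha$. For all $0\le N\le N'$, all orders on $S$, and all $K^\uparrow$-monotone problems about outcomes after date $N'$, the maxmin decision for $\mathcal Q_{N'}$ has a true expected payoff at least as high as the maxmin decision for $\mathcal Q_N$. Ties are resolved in favor of the earlier decision.*

The shape of the confidence region matters. Take $\delta=0$ and $|S|\ge3$, and suppose every outcome has been observed. Cheng's augmented i.i.d. test then gives a chi-square region for $\theta$, which is a sublevel set of $\sum_s\Phi_N(s)^2/\theta(s)$. This region is strictly convex and has dimension at least two. It is therefore not a polytope, and hence not a Choquet set. By Theorem 2(ii), it worsens some comonotone decision about the next outcome under a DGP that it retains.

## 6 Related Literature

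The closest work is Cheng (2026) and its predecessor, Cheng (2022). The model, the notion of objective improvement, and the necessity of accommodating the truth come from there. The sufficiency argument in Theorem 1 adapts Cheng's argument, which is a form of monotone comparative statics. Classifying problems by their payoff increments follows Athey and Levin (2018). For nondecreasing acts, the first inequality in (1) corresponds to the stochastic dominance order on sets of priors studied by Dziewulski and Quah (2024). Their question is when actions rise, whereas the question here is when true payoffs rise.

The criteria in Section 4 are not new. Mao, Wang and Wu (2022) propose replacing a set of distributions by its stochastic dominance bound, and Müller and Scarsini (2006) study when such bounds exist. The link between convex capacities and common worst cases goes back to Huber and Strassen (1973) and Schmeidler (1986). The contribution here is to show that this structure is necessary for objective improvement, and that it is optimal among all safe preferences.

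Kallus and Zhou (2018) and Ben-Michael et al. (2021) obtain safe policies by comparing each alternative with a baseline, in the spirit of Bewley's (2002) inertia. Here the baseline varies with the decision problem, so that approach need not yield one preference across problems. Theorem 3 shows what is lost by insisting on one. Finally, safety resembles a Pareto condition for the benchmark and each candidate. In that sense, Theorem 3 is related to the aggregation impossibilities of Mongin (1995) and Gajdos, Tallon and Vergnaud (2008).

## Appendix A. Proofs of Results

### A.1 Two Observations

**Lemma 1.** *If $J(g)-J(f)>\max\{I(g)-I(f),\,P(g-f)\}$, then for some constant $t$ the revised set strictly lowers the payoff in $\{f,g-t\}$ under $P$.*

*Proof.* Take $t$ strictly between the two sides. The benchmark chooses $f$, the revised set chooses $g-t$, and $P(g-t)<Pf$. ∎

Given a class $\mathcal C$, write $f\rhd g$ if
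$$\{f,g\}\in\mathcal C,\qquad I(f)>I(g),\qquad\text{and}\qquad Pf>Pg\text{ for some }P\in\mathcal T.$$
Let $\rhd^*$ be the transitive closure of $\rhd$. Every class in this paper is preserved when one positive affine transformation is applied to all acts. The same is then true of $\rhd$ and $\rhd^*$. Both relations grow with the class.

By Assumption 1, breaking the indifferences of $\succsim$ according to $I$ changes no decision. Assume throughout that this has been done.

**Lemma 2.** *If $\succsim$ is safe and $f\rhd^*g$, then $f\succ g$.*

*Proof.* Suppose $f\rhd g$. The benchmark chooses $f$ from $\{f,g\}$, and safety forces the same revised decision. Hence $f\succsim g$. Indifference is excluded because $I(f)>I(g)$. The claim follows by transitivity. ∎

### A.2 Proof of Theorem 1

**(i)** Necessity of the betweenness condition follows from Lemma 1, applied to the pairs $(f,f+h)$ and $(f+h,f)$.

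Conversely, assume the condition, and suppose the decision changes from $f$ to $g$. By Assumption 1,
$$J(g)-J(f)>0\ge I(g)-I(f).$$
Whether $g-f\in K$ or $f-g\in K$, the number $J(g)-J(f)$ lies between $I(g)-I(f)$ and $P(g-f)$. Hence $P(g-f)\ge J(g)-J(f)>0$ for every candidate. This argument applies to any real function $J$ on $K$.

If $J=I$ on $K$, no decision changes. Otherwise, choose $f\in K$ and $t$ with $I(f)<t<J(f)$. The decision in $\{f,t\}$ changes from $t$ to $f$, so it improves strictly.

**(ii)** Sufficiency follows from (i). For necessity, suppose the revision provides objective improvement. The problem $\{f,t\}$ above shows that it is not inert.

If the candidates differ on $K$, then (2) holds for every candidate by Theorem 3(i), which is proved independently below. If $I$ is additive on $K$, then (2) is automatic. In both cases, (2) and part (i) give (1). ∎

### A.3 Proof of Theorem 2

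**(i)** On each $K_w$, condition (1) reads $I(h)\le J(h)\le Ph$, which holds under accommodation. If $J(f)\ne I(f)$, then $J\ne I$ on $K_f$. Theorem 1 therefore gives sufficiency.

Conversely, if $J(f)>Pf$ for a candidate $P$, then Lemma 1 applies to $(0,f)$, because $Pf\ge I(f)$. If $J=I$, no decision changes.

**(ii)** Since $J$ is superadditive but not additive on some $K_w$, there are $f,h\in K_w$ with
$$J(f+h)-J(f)>J(h)\ge I(h)=I(f+h)-I(f).$$
Choose $P\in\mathcal Q$ with $Ph<J(f+h)-J(f)$, and apply Lemma 1.

**(iii)** Let $\mathcal P$ be the set of all laws. For a law $q$, put
$$J(e)=\frac12\,qe+\frac1{2|\Omega|^2}\sum_{s,s'\in\Omega}\min\{e(s),e(s')\}.$$
This is the lower expectation of a compact convex set $\mathcal Q$, namely a weighted Minkowski sum of a point and segments.

We have $J(e+h)=J(e)+J(h)$ exactly when $(e(s)-e(s'))(h(s)-h(s'))\ge0$ for all $s,s'$. This holds exactly when $e$ and $h$ lie in a common $K_w$; one can take $w=e+h$. In particular, $\mathcal Q$ is a Choquet set.

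Since $\{f,g\}$ is not comonotone, $g-f$ is not constant. We can therefore choose $q$ so that $J(g)-J(f)\ne I(g)-I(f)$. Exchanging $f$ and $g$ if necessary, assume the left side is larger. The acts $f$ and $g-f$ lie in no common $K_w$, so
$$J(g)-J(f)>J(g-f)=P(g-f)\quad\text{for some }P\in\mathcal Q.$$
Apply Lemma 1. If the acts were exchanged, translate the resulting problem by a constant. ∎

### A.4 Proof of Theorem 3

**Lemma 3.** *Let $\mathcal C\supseteq\mathcal D_K$ be preserved by common positive affine transformations. Suppose $u,v\in K$ and $P,Q\in\mathcal T$ satisfy*
$$I(u)=I(v)=0,\qquad Pu>Pv,\qquad Qv>Qu .$$
*Suppose also that $\{v,\lambda u+t\}\in\mathcal C$ for all $(\lambda,t)$ near $(1,0)$. If $f,g\in K$, $I(f)>I(g)$, and $Mu-g\in K$ for some $M>0$, then $f\rhd^*g$.*

*Proof.* First note that $Pu>Pv\ge I(v)=0$. Fix $\lambda>1$ close to one with $Qv>\lambda Qu$. For all small $\eta>0$,
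$$u\rhd v-\eta\rhd\lambda u-2\eta ,$$
where the first step uses $P$ and the second uses $Q$. By affine invariance,
$$u\rhd^*\lambda^mu-2\eta(1+\lambda+\dots+\lambda^{m-1}).$$
Thus, for every $m\geq1$, we have $u\rhd^*\lambda^mu-\rho$ for all sufficiently small $\rho>0$.

Translate $f$ and $g$ so that $I(g)=0$ and $I(f)=3\gamma>0$. Make the following choices in order:

- choose $\epsilon>0$ with $\epsilon Pu<\gamma$;
- choose $m$ with $\epsilon\lambda^m\ge M$ and $\epsilon\lambda^mPu>Pg$;
- choose $\rho>0$ small, with $\epsilon\rho<\gamma$.

Then
$$f\ \rhd\ 2\gamma\ \rhd\ \epsilon u+\gamma\ \rhd^*\ \epsilon\lambda^mu+\gamma-\epsilon\rho\ \rhd\ g .$$
Each of the three single steps is a $K$-monotone pair along which both $I$ and the payoff under $P$ strictly fall. ∎

**Part (i).** Let $f,g\in K$ with $I(f)>I(g)$. By Lemma 2, it suffices to show $f\rhd^*g$.

There are $P\in\mathcal T$ and $f_0,h_0\in K$ with $I(f_0+h_0)-I(f_0)>Ph_0$. Since the candidates differ on $K$, there are also $Q\in\mathcal T$ and $k\in K$ with $Qk\ne Pk$. Put
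$$f_1=f_0+\epsilon g,\qquad h_1=h_0+\epsilon f_1+\epsilon'k .$$
Choose $\epsilon,\epsilon'>0$ small so that $I(f_1+h_1)-I(f_1)>Ph_1$ and $Qh_1\ne Ph_1$.

The function $\phi(\tau)=I(\tau f_1+h_1)-I(\tau f_1)$ is continuous, and
$$\phi(0)=I(h_1)\le\min\{Ph_1,Qh_1\}<\phi(1).$$
Hence $\phi(\tau)$ lies strictly between $Ph_1$ and $Qh_1$ for some $\tau\in(0,1]$. Relabel the two candidates so that $Ph_1<\phi(\tau)<Qh_1$, and set
$$u=\tau f_1-I(\tau f_1),\qquad v=u+h_1-\phi(\tau).$$
Then $I(u)=I(v)=0$, $Pu>Pv$ and $Qv>Qu$. Up to a constant,
$$v-\lambda u=h_0+\epsilon'k+\big(\epsilon-(\lambda-1)\tau\big)f_1,$$
which lies in $K$ for $\lambda\le1+\epsilon$. Finally, $u/(\tau\epsilon)-g$ equals $f_0/\epsilon$ up to a constant, so it lies in $K$. Lemma 3 applies.

**Part (ii).** Let $h=g-f\in K\cup(-K)$ and $\gamma=I(f)-I(g)>0$. Again it suffices to show $f\rhd^*g$.

First suppose that $P_0h<Q_0h$ for two candidates $P_0,Q_0$. Take mixtures $P,Q$ of them with $P_0h<Ph<Qh<Q_0h$. These mixtures can be used to establish $\rhd$, because a strict ranking under a mixture also holds under one of its components. Define
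$$e_t=f+th-I(f+th),\qquad a(t)=Pe_t,\qquad b(t)=Qe_t .$$
The functions $a$ and $b$ are convex, and $b-a$ is strictly increasing. Since $I\le\min\{P_0,Q_0\}$, both $a$ and $b$ tend to $+\infty$ as $|t|\to\infty$.

Let $A$ be the set of $t$ such that $e_0+\gamma\rhd^*e_t+\eta$ for some $\eta>0$. It contains $0$. Suppose $t\in A$ with a given $\eta$, and $a(t')<a(t)+\eta/2$. Then $e_t+\eta\rhd e_{t'}+\eta/2$, so $t'\in A$. The same holds for $b$. In particular, neither function attains its supremum on $A$, and
$$A=\{a<\sup\nolimits_Aa\}=\{b<\sup\nolimits_Ab\}.$$
If $A\ne\mathbb R$, then $A$ is a nonempty bounded interval $(x,y)$ with $a(x)=a(y)$ and $b(x)=b(y)$. This contradicts the strict monotonicity of $b-a$. Hence $1\in A$, which gives $e_0+\gamma\rhd^*e_1$. Adding $I(g)$ to both sides gives $f\rhd^*g$.

Now suppose all candidates agree on $h$. Take $k\in K$ on which two candidates disagree, and replace it by $-k$ if $h\notin K$. Choose a constant $t$ so that $e=g+k+t$ satisfies $I(f)>I(e)>I(g)$. The first case gives $f\rhd^*e\rhd^*g$. ∎

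### A.5 Proof of Theorem 4

**Lemma 4.** *A function $U$ induces a best preference in $\mathcal C$ if every two acts $f,g$ that belong to a common problem in $\mathcal C$ satisfy the following conditions.*

*(a) If $U(f)=U(g)$, then one of the two acts is weakly better under all candidates.*

*(b) If $U(f)>U(g)$, then either $Pf\ge Pg$ for all candidates, or $f\rhd^*g$.*

*Proof.* Suppose the induced preference chooses $f$ from $D$ and a safe preference chooses $g$. Then $U(f)\ge U(g)$. If equality holds, (a) and the tie-breaking rule give $Pf\ge Pg$ for all candidates. Otherwise, Lemma 2 excludes $f\rhd^*g$, and (b) gives the same conclusion. The benchmark preference is itself safe, so this comparison also shows that the induced preference is safe. ∎

**Lemma 5.** *Suppose every candidate satisfies (2). Then $\mathcal L\neq\emptyset$, and $p(v)=\max_{R\in\mathcal L}Rv$ exists for every $v\in K-K$. If $f,h\in K$ and $p(h)<0$, then $f\rhd^*f+h$.*

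*Proof.* For $v\in K-K$, define
$$p(v)=\inf\Big\{\sum_{j=1}^mP_jh_j-I(h_0)\ :\ v=\sum_{j=1}^mh_j-h_0,\ \ m\ge1,\ \ h_0,\dots,h_m\in K,\ \ P_j\in\mathcal T\Big\}.$$
Write $v=g-f$ with $f,g\in K$. In any such representation, $f+\sum_{j\ge1}h_j=g+h_0$. Repeated use of (2) gives
$$\sum_{j\geq 1}P_jh_j\ge I(g+h_0)-I(f)\ge I(g)+I(h_0)-I(f).$$
So $p$ is finite. It is sublinear because $I$ is superlinear. Directly from the definition, a linear $R$ satisfies $R\le p$ exactly when $R\in\mathcal L$. The Hahn–Banach theorem now gives $p(v)=\max_{R\in\mathcal L}Rv$.

Suppose $p(h)<0$, and take a representation of $h$ with $\sum_{j\ge1}P_jh_j<I(h_0)$. By moving constants between the terms, we may assume that $P_jh_j<0$ for each $j\ge1$ and that $I(h_0)>0$. Then
$$f\rhd f+h_1\rhd\dots\rhd f+h_1+\dots+h_m=f+h+h_0\rhd f+h. \tag{5}$$
All steps but the last follow from (2). The last follows from superadditivity and $Ph_0\ge I(h_0)>0$. ∎

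**Part (i).** Let $R$ be greatest, so that $R=p$ on $K$. Consider a pair $f,f+h$ with $f,h\in K$. If $Rh\ge0$, then $Ph\ge0$ for all candidates. If $Rh<0$, then $f\rhd^*f+h$ by Lemma 5. Lemma 4 applies.

**Part (ii), additive case.** Every $R\in\mathcal L$ satisfies (1) in place of $J$. The preference it represents is therefore safe, by the proof of Theorem 1(i).

Suppose a best preference $\succsim$ exists but $p$ is not additive on $K$. Since $p(h+t)=p(h)+t$, we can shift constants to obtain $h_1,h_2\in K$ and $R_1,R_2\in\mathcal L$ with
$$R_1h_1>0,\qquad R_2h_2>0,\qquad p(h_1+h_2)<0. \tag{6}$$
Now $R_1$ chooses $h_1$ from $\{0,h_1\}$, and $R_2$ chooses $h_1+h_2$ from $\{h_1,h_1+h_2\}$. Both choices are strictly better than the alternative under every candidate. The best preference must make them too, so $h_1+h_2\succsim h_1\succsim0$. But Lemmas 5 and 2 give $0\succ h_1+h_2$, a contradiction.

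Thus $p$ is additive on $K$. Its linear extension from $K$ is the greatest element of $\mathcal L$.

**Part (ii), strict case.** We localize the preceding argument. The concave function $I$, restricted to $K-K$, is differentiable at some $f_0$ in the relative interior of $K$. Call its derivative $R_0$. Supergradients at points approaching $f_0$ converge to $R_0$ (Rockafellar, 1970, Theorem 25.5 and Corollary 24.5.1). For $h\in K$ and all candidates,
$$I(h)\le R_0h\le Ph-\sigma\operatorname{osc}(h).$$
Fix a candidate $P_0$ and put $z=\sigma(P_0-R_0)$. Then $\sigma^2\operatorname{osc}(h)\le zh\le\sigma\operatorname{osc}(h)$ on $K$.

Define $\mathcal L_0\subseteq\mathcal L$ and $p_0$ as above, with $R_0$ in place of $I$. The duality in Lemma 5 holds for them by the same proof. Moreover, if $h\in K$ and $p_0(h)<0$, then $f_0\rhd^*f_0+th$ for all small $t>0$. To see this, use the chain (5) scaled by $t$. Its last step lowers $I$ by $tR_0h_0+o(t)>0$, and $Ph_0\ge R_0h_0>0$.

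Next, for $R\in\mathcal L_0$ and $\beta\in(0,1)$, define
$$\tilde J(f)=I(f)+\tfrac{1-\beta}{2}\,zf+\beta\,\chi\big(\operatorname{osc}(f-f_0)\big)\,(R-R_0)(f-f_0),$$
where $\chi(r)=\min\{1,\eta\log^+(\eta/r)\}$. The cutoff $\chi$ equals one near zero, vanishes for $r\ge\eta$, and satisfies $r|\chi'(r)|\le\eta$. Along a line in a direction $h\in K$, the derivative of $\tilde J-I$ is almost everywhere
$$\tfrac{1-\beta}{2}\,zh+\beta\chi\cdot(R-R_0)h+O(\eta)\operatorname{osc}(h).$$
This is non-negative for small $\eta$. Where $\operatorname{osc}(f-f_0)\le\eta$, the derivative of $\tilde J$ is at most
$$\beta Rh+(1-\beta)R_0h+\big(\tfrac{1-\beta}{2}\sigma+o(1)\big)\operatorname{osc}(h)\le Ph$$
for small $\eta$. Elsewhere in $K$, the bound $Ph$ follows from the strict frontier condition. Integrating shows that $\tilde J$ satisfies (1), so it is safe. Its derivative at $f_0$ tends to $R$ as $\beta\to1$.

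If $p_0$ were not additive on $K$, we could obtain (6) for $\mathcal L_0$ and $p_0$. For $\beta$ near one and small $t>0$, the functions $\tilde J$ built from $R_1$ and $R_2$ would force the best preference to satisfy
$$f_0+t(h_1+h_2)\succsim f_0+th_1\succsim f_0 .$$
This contradicts $f_0\rhd^*f_0+t(h_1+h_2)$. Hence $\mathcal L_0$ has a greatest element $R^*$.

Since $R_0+z\in\mathcal L_0$, we have $(R^*-R_0)h\ge\sigma^2\operatorname{osc}(h)$ on $K$. Every $R\in\mathcal L$ satisfies $(R-R_0)h\ge-\operatorname{osc}(h)$ there. So $(1-\epsilon)R^*+\epsilon R\in\mathcal L_0$ for small $\epsilon>0$, which implies $R\le R^*$ on $K$. Thus $R^*$ is greatest in $\mathcal L$. ∎

### A.6 Proof of Corollary 1

The Choquet integral is positively homogeneous and additive on each $K_w$ (Schmeidler, 1986). Hence $U_\nu$ extends linearly from $K_w$ to $K_w-K_w$. Also, $U_\nu(h)\le Ph$ for every candidate.

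Let $R\in\mathcal L$ and $h\in K_w$. After adding a constant, assume $h\ge0$. For $\epsilon>0$, the act $h$ is the finite sum of the layers $h_j=\min\{(h-j\epsilon)^+,\epsilon\}\in K_w$, for $j\ge0$. Therefore
$$Rh\le\sum_j\inf_{P\in\mathcal T}Ph_j\le\sum_j\epsilon\,\nu(h>j\epsilon)\le U_\nu(h)+\epsilon .$$
Since $\mathcal L\ne\emptyset$, it follows that the extension of $U_\nu$ belongs to $\mathcal L$ and is greatest. Theorem 4(i) gives the first claim.

If $\mathcal P$ is a Choquet set, this argument applies to every $w$. The conditions of Lemma 4 then hold for every comonotone pair, which gives the second claim.

For the last claim, let $f$ be the chosen act and let $g\in D$. If $f-g\in K_w$, then $P(f-g)\ge U_\nu(f-g)\ge0$. Otherwise, $h=g-f\in K_w$ satisfies $U_\nu(h)\le0$ and $\operatorname{osc}(h)\le\operatorname{osc}(g)\le1$. Hence
$$Ph\le Ph-U_\nu(h)\le\sup_A\big(P(A)-\nu(A)\big).\qquad∎$$

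### A.7 Proof of Theorem 5

We use the following standard fact:
$$R\le_{lr}P\ \text{ and }\ h\in H\quad\Longrightarrow\quad Ph\ge\kappa\,Rh\ \text{ for some }\kappa>0. \tag{7}$$
To verify it, let $\kappa$ be the likelihood ratio at a state before which $h\le0$ and after which $h\ge0$.

Let $\mathbf 1_s$ be the indicator of state $s$. For a full-support law $R$ and $s<n$, put
$$d^R_s=\frac{\mathbf 1_{s+1}}{R(s+1)}-\frac{\mathbf 1_s}{R(s)}.$$

**(i)** We have $R^*\le_{lr}P$ for all candidates. By (7) and Lemma 4, it suffices to show that $f\rhd^*g$ whenever $f,g\in K$, $h=g-f\in H$ and $R^*h<0$.

Call a vector $k$ a *move* if $e\rhd e+k$ whenever $e,e+k\in K$. Positive multiples of moves are moves. We need two kinds.

- Any $k\in H$ with $Pk<0$ for some candidate is a move. Indeed, by approximating $e$ with strictly increasing acts, we find a worst case $R$ for $e$ in the closure of $\mathcal M$. Then $R\le_{lr}P$, so (7) gives $I(e+k)-I(e)\le Rk<0$.
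- If $k\in H$ and $I(k)>0$, then $-k$ is a move, by superadditivity.

Let $G$ be the set of finite sums of moves. It is convex and closed under positive scaling. Each $-\mathbf 1_s$ is a move of the first kind. For small $\eta>0$, the vector $-\mathbf 1_n+\eta\sum_{s<n}\mathbf 1_s$ is a move of the second kind. Every vector near $-\mathbf 1_n$ lies coordinatewise below half of this move, so $-\mathbf 1_n\in\operatorname{int}G$.

By the definition of $R^*$, we have $\inf_{P\in\mathcal T}Pd_s^{R^*}=0$. Since probabilities are bounded away from zero, $d_s^{R^*}-\eta\mathbf 1_s$ is a move for every $\eta>0$. Hence $d_s^{R^*}$ lies in the closure of $G$.

Put $B_s=-\sum_{j\le s}R^*(j)h(j)$. Since $h\in H$ and $R^*h<0$, we have $B_s\ge0$ for all $s$ and $B_n>0$. Therefore
$$h=\sum_{s<n}B_s\,d_s^{R^*}-\frac{B_n}{R^*(n)}\mathbf 1_n\in\operatorname{int}G .$$

Define $f'(s)=f(s)+\epsilon(s-n)$ and $g'(s)=g(s)+\epsilon s$. Both acts are strictly increasing, and $f\rhd f'$ and $g'\rhd g$. For small $\epsilon>0$, the difference $g'-f'=h+\epsilon n$ is a sum of moves $k_1,\dots,k_r$.

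Starting at $f'$, apply the moves $k_1/m,\dots,k_r/m$ in order, and do this $m$ times. The path ends at $g'$ and stays within $O(1/m)$ of the segment $[f',g']$. For large $m$, it therefore stays in $K$. Thus $f\rhd^*g$.

**(ii)** Here $I=R_0$ on $K$. Write the nearest point as $R^*=R_0+t^*z$, and the candidates as $R_0+tz$ with $t\ge t^*\ge0$.

If $R^*f=R^*g$, then $P(f-g)=(t-t^*)z(f-g)$ has the same weak sign for all candidates.

Suppose $R^*f>R^*g$. If $z(f-g)\ge0$, all candidates prefer $f$. Otherwise $R_0f>R_0g$, and candidates near $R^*$ strictly prefer $f$, so $f\rhd g$. Lemma 4 applies.

**(iii)** We show that $f\rhd^*g$ whenever $f,g\in K$ and $I(f)>I(g)$. If some candidate violates (2), this follows from the proof of Theorem 3(i). By (3), we may therefore assume that every candidate first-order dominates every law in $\mathcal M$.

*Step 1. There are non-collinear laws $R\in\mathcal M$ and $P,Q\in\mathcal T$ with $R\not\le_{lr}P$.*

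Since case (i) fails, some $R\in\mathcal M$ and $P\in\mathcal T$ satisfy $R\not\le_{lr}P$. Suppose the claim is false. Then $\mathcal T$ spans a line $\ell$, and every such $R$ lies on $\ell$.

Fix one such pair. Since $P\neq R$ and $P$ dominates $R$, the expectation of every strictly increasing act rises strictly along $\ell$ in the direction $P-R$. Hence $\mathcal M\cap\ell=\{R\}$. Every other point of $\mathcal M$ lies in the closed set of likelihood-ratio lower bounds of $\mathcal T$ in $\operatorname{co}\mathcal P$. This set excludes $R$, so $R$ is isolated in $\mathcal M$.

But $\mathcal M$ is connected, because it is the image of $\operatorname{int}K$ under an upper hemicontinuous correspondence with nonempty convex values. So $\mathcal M=\{R\}$. All candidates dominate $R$ and lie on $\ell$, which is case (ii). This is a contradiction.

*Step 2. There is $h\in\operatorname{int}H$ with $Rh=0$ and $Ph<0<Qh$.*

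Non-collinearity implies $n\ge3$. For $2\le j\le n-1$, let
$$O_j=\{h:\ Rh=0,\ \ h(s)<0\text{ for }s<j,\ \ h(s)>0\text{ for }s>j\}.$$
These sets are nonempty, convex, open in $\{h:Rh=0\}$, and contained in $\operatorname{int}H$. Consecutive ones intersect, so their union $O$ is connected. Its closure contains every $d_s^R$.

Some $Pd_s^R$ is negative, because $R\not\le_{lr}P$. Some $Pd_s^R$ is positive, because otherwise $R$ would dominate $P$, forcing $R=P$. Hence $Ph=0$ for some $h\in O$. By non-collinearity, $P$ and $Q$ are linearly independent on $\{h:Rh=0\}$. A small perturbation of $h$ within $O$ gives the claim.

*Step 3.* Let $e$ be a strictly increasing act whose expectation is minimized by $R$. Since
$$I(e+th)\le R(e+th)=I(e),$$
the continuous function $t\mapsto I(e+th)$ has a maximum at zero. It therefore takes a common value at two points $t_1<t_2$ arbitrarily close to zero.

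Let $u$ and $v$ be $e+t_1h$ and $e+t_2h$ minus that common value. Both acts are strictly increasing, and
$$I(u)=I(v)=0,\qquad Pu>Pv,\qquad Qv>Qu,\qquad v-u\in\operatorname{int}H.$$
Also, $Mu-g\in K$ for large $M$. Lemma 3 gives $f\rhd^*g$, and Lemma 2 completes the proof. ∎

### A.8 Proof of Proposition 1

For the true parameter, $(1-\delta)\theta(s)\le\mathbb E\,\Phi_m(s)$. Hoeffding's (1963) inequality gives
$$\Pr\{\Phi_m(s)<\mathbb E\,\Phi_m(s)-\epsilon\}\le e^{-2m\epsilon^2}.$$
So each inequality in (4) fails with probability at most $\alpha/(|S|m(m+1))$. By a union bound, the truth belongs to every $\mathcal Q_N$ with probability at least $1-\alpha$. Work on this event.

Fix an order on $S$. Construct $\underline\theta_N$ by assigning as much mass as (4) allows to the lowest outcome, then to the next lowest, and so on until the total is one. Every $\theta$ that satisfies (4) dominates $\underline\theta_N$.

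The set $\mathcal Q_N$ contains the i.i.d. DGP with parameter $\underline\theta_N$ and with every $\psi_i$ concentrated on the lowest outcome. By coordinatewise monotone coupling, this DGP minimizes the expectation of every act in $K^\uparrow$. Hence the lower expectation of each $\mathcal Q_N$ is additive on $K^\uparrow$.

Since $\mathcal Q_{N'}\subseteq\mathcal Q_N$, condition (1) holds with initial set $\mathcal Q_N$, revised set $\mathcal Q_{N'}$, and the truth as the only candidate. Theorem 1(i) gives the result. ∎
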